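\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.54cm,left=3cm,right=3cm,bottom=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loo}{\mathcal{P}^n_{\mathrm{loo}}}
\newcommand{\Tlr}{T_{\mathrm{nplr}}}
\newcommand{\Tbin}{T_{\mathrm{bin+}}}
\newcommand{\Tstar}{T_\star}

\title{Valid $p$-values for nonnegative means:\\
  A short proof with one stopping time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Zhu and Duchi proved that the nonparametric likelihood ratio, a generalized
  binomial statistic, and the minimum of the two are finite-sample $p$-values
  for nonnegative data satisfying $\Eb[X_i\mid X_{-i}]\le1$. Their proof
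  builds a dual certificate for each statistic and then combines the
  certificates. We give a short, self-contained proof that does neither. Both
  statistics are controlled by a single curve, and stopping this curve when it
  first reaches $1/\alpha$ proves all three statements at once. The argument
  uses the product rule and the concavity of the logarithm. It also yields a
  valid $p$-value that never exceeds the minimum and is sometimes smaller.
\end{abstract}

\section{Introduction}

A mean cannot be tested with nontrivial power if nothing is known about the
distribution~\cite{BS}. Knowing that the observations are nonnegative is enough
to test whether the mean exceeds a threshold, which we scale to one. We
consider this problem for $X=(X_1,\ldots,X_n)$ under the leave-one-out null
\begin{equation*}
  \loo:=\bigl\{\text{laws $P$ on }\R_+^n:\
  \Eb_P[X_i\mid X_{-i}]\le1\text{ a.s.\ for every }i\bigr\},
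\end{equation*}
where $X_{-i}$ omits coordinate $i$. Independent observations with means at
most one are included. A statistic $T$ is a \emph{valid $p$-value} if
$P\{T(X)\le\alpha\}\le\alpha$ for all $P\in\loo$ and $\alpha\in(0,1)$.

\subsection{Multipliers that see the whole sample}

To bound a rejection probability by $\alpha$, we look for nonnegative
multipliers $\lambda_i$ with
\begin{equation}
  \label{eq:cert}
  1+\sum_{i=1}^n(x_i-1)\lambda_i(x)\ \ge\ \frac1\alpha\,\one\{T(x)\le\alpha\}
  \qquad\text{for all }x\in\R_+^n.
\end{equation}
When $\lambda_i$ does not depend on $x_i$, this is a dual certificate in the
sense of Zhu and Duchi~\cite{ZD}. We let $\lambda_i$ depend on $x_i$, and ask
only that
\begin{equation}
  \label{eq:comp}
  (x_i-1)\lambda_i(x)\ \le\ (x_i-1)\lambda_i(x^{(i\leftarrow1)})
  \qquad\text{for all }x\in\R_+^n\text{ and all }i,
\end{equation}
where $x^{(i\leftarrow1)}$ is $x$ with coordinate $i$ set to one. All $n$
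multipliers can then use the same stopping time, computed from the full sample,
and the sum in~\eqref{eq:cert} can be evaluated exactly.

\subsection{Main results}

For a vector $z$, let $E_z(t):=\prod_j\{1+t(z_j-1)\}$, an empty product being
one. For $x\in\R_+^n$ with largest coordinate $x_{\max}$, put
$a(x):=-1/(x_{\max}-1)$ if $x_{\max}>1$, and $a(x):=-\infty$ otherwise. Define
\begin{equation*}
  L_i(x):=\int_{a(x)}^0E_{x_{-i}}(s)\,ds,
  \qquad
  R_i(x,t):=\int_0^tE_{x_{-i}}(s)\,ds\quad(0\le t\le1).
\end{equation*}
The nonparametric likelihood ratio~\cite{WZ} and the generalized binomial
statistic~\cite{ZD} are
\begin{equation*}
  \Tlr(x):=\frac1{\max_{0\le t\le1}E_x(t)},
  \qquad
  \Tbin(x):=\frac{L_k(x)}{L_k(x)+R_k(x,1)},
\end{equation*}
where $k$ is an index with $x_k=x_{\max}$, and $\Tbin(x):=1$ if
$x_{\max}\le1$. The main validity theorem of~\cite[Section~5.1]{ZD} says that
$\min\{\Tlr,\Tbin\}$ is a valid $p$-value. It contains the validity theorems
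for the two separate statistics.

We prove this theorem, with no additional assumptions, by introducing
\begin{equation}
  \label{eq:V}
  V_x(t):=E_x(t)+\min_{1\le i\le n}\frac{R_i(x,1)-R_i(x,t)}{L_i(x)},
  \qquad
  \Tstar(x):=\frac1{\max_{0\le t\le1}V_x(t)}.
\end{equation}
The curve $V_x$ starts at $1/\Tbin(x)$ and stays above $E_x$, so
$\Tstar\le\min\{\Tlr,\Tbin\}$. Theorem~\ref{thm:main} shows that $\Tstar$ is
valid. The proof relies on no result from the literature.

\subsection{Related work}

Wang and Zhao~\cite{WZ} conjectured the validity of $\Tlr$ for i.i.d.\ data,
and Gaffke~\cite{G} for independent data. Zhu and Duchi~\cite{ZD} and,
independently, Ming, Ramdas, Shen, Wang and Waudby-Smith~\cite{MRSWW} proved it
over $\loo$. The latter work treats a smaller statistic, built from elementary
symmetric polynomials, by a first-passage argument for demi-supermartingales.
Under independence, Vlassis and Thomas~\cite{VT} proved the validity of
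Gaffke's Dirichlet statistic, which is also at most $\Tlr$. Neither of these
statistics lies below $\Tbin$: at $x=(1/2,2)$ they equal $4/5$ and $2/3$, while
$\Tbin(x)=5/8$. The only earlier proof we know for $\Tbin$, or for the minimum,
is that of~\cite{ZD}.

We borrow several ingredients from~\cite{ZD}: the multiplier method, the
integrals $L_i$ and $R_i$ with their product-rule identities, the ordering of
the ratios $R_i/L_i$, first passage of $E_x$, comparison with the sample in
which one coordinate is set to one, and the use of log-concavity to relate
$L_i$ to $R_i$. What is new here is the curve~\eqref{eq:V} and the single
multiplier~\eqref{eq:lambda} attached to it.

\subsection{Roadmap}

Section~\ref{sec:comparison} shows that~\eqref{eq:cert} and~\eqref{eq:comp}
imply validity. Section~\ref{sec:curve} records the basic properties of $V$,
and Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:discussion}
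compares the argument with the original one.

\section{Leave-one-out comparison}
\label{sec:comparison}

The only probabilistic step is the following variant of Chebyshev's association
inequality.

\begin{lemma}[Leave-one-out comparison]
  \label{lem:comparison}
  Let $T$ and $\lambda_1,\ldots,\lambda_n$ be Borel functions
  satisfying~\eqref{eq:cert} and~\eqref{eq:comp}, with
  $0\le\lambda_i(x)\le\prod_{j\ne i}(1+x_j)$. Then
  $P\{T(X)\le\alpha\}\le\alpha$ for every $P\in\loo$.
\end{lemma}

\begin{proof}
  For $j\in S\subset\{1,\ldots,n\}$, conditioning on $X_{-j}$ gives
  $\Eb\prod_{l\in S}X_l\le\Eb\prod_{l\in S\setminus\{j\}}X_l$. All these
  products therefore have mean at most one. Hence $\prod_j(1+X_j)$ is
  integrable, and it bounds both sides of~\eqref{eq:comp} in absolute value.
  Since $\lambda_i(X^{(i\leftarrow1)})$ is a nonnegative function of $X_{-i}$,
  the right side of~\eqref{eq:comp} has mean at most zero. So does the left
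  side. Now take expectations in~\eqref{eq:cert}.
\end{proof}

The bound in the lemma holds whenever $0\le\lambda_i(x)\le R_i(x,1)$, because
$0\le1+s(x_j-1)\le1+x_j$ for $s\in[0,1]$.

\section{A curve that controls both statistics}
\label{sec:curve}

For $a(x)<s<1$, every factor $1+s(x_j-1)$ is positive. Thus $L_i(x)$ is
positive, and it is finite if $x_{\max}>1$. If $x_{\max}\le1$, then
$L_i(x)=\infty$, the fractions in~\eqref{eq:V} are zero, and $V_x=E_x\le1$ on
$[0,1]$. Monotonicity in $x$ always refers to the coordinatewise order.

\begin{proposition}[Monotonicity and domination]
  \label{prop:V}
  Each $L_i(x)$ is nonincreasing in $x$, and for $t\in[0,1]$ both $E_x(t)$ and
  $V_x(t)$ are nondecreasing in $x$. Moreover, $\Tstar\le\min\{\Tlr,\Tbin\}$.
\end{proposition}

\begin{proof}
  The factor $1+s(x_j-1)$ increases with $x_j$ for $s>0$ and decreases with
  $x_j$ for $s<0$. Raising $x$ therefore raises $E_x(t)$ and
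  $\int_t^1E_{x_{-i}}$. It shrinks the interval $(a(x),0)$ and lowers the
  integrand of $L_i$ on what remains. This gives the monotonicity.

  Since $V_x\ge E_x$, we have $\Tstar\le\Tlr\le1$. This settles the case
  $x_{\max}\le1$, so let $x_k=x_{\max}>1$. The function
  $E_{x_{-i}}(s)=E_x(s)/\{1+s(x_i-1)\}$ is smallest at $i=k$ for $s\in(0,1)$,
  and largest at $i=k$ for $s\in(a(x),0)$. The minimum in~\eqref{eq:V} is thus
  attained at $k$, and $V_x(0)=1+R_k(x,1)/L_k(x)=1/\Tbin(x)$.
\end{proof}

To see where $V$ comes from, integrate the product rule
$E_x'=\sum_i(x_i-1)E_{x_{-i}}$ over $[0,t]$ and over $[a(x),0]$. Since
$E_x(0)=1$, and $E_x(a(x))=0$ when $x_{\max}>1$, we get
\begin{equation}
  \label{eq:sums}
  \sum_{i=1}^n(x_i-1)R_i(x,t)=E_x(t)-1,
  \qquad
  \sum_{i=1}^n(x_i-1)L_i(x)=1\quad\text{if }x_{\max}>1.
\end{equation}
The first identity already handles $\Tlr$, as in~\cite{ZD}. Let $\tau(x)$ be
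the first time $E_x$ reaches $1/\alpha$, or $1$ if it never does. Then
$\lambda_i(x)=R_i(x,\tau(x))$ is nonincreasing in $x_i$, which
gives~\eqref{eq:comp}, and the left side of~\eqref{eq:cert} is $E_x(\tau(x))$.

The second identity lets us stop earlier. At any time $t$, we can make up the
shortfall $1/\alpha-E_x(t)$ by adding that multiple of $L_i(x)$ to each
multiplier. The condition $V_x(t)\ge1/\alpha$ says that this can be done
without any multiplier exceeding $R_i(x,1)$, the value we use when the test
does not reject.

\section{Certifying the minimum via one stopping time}
\label{sec:proof}

\begin{theorem}
  \label{thm:main}
  For every $n\ge1$, $P\in\loo$ and $\alpha\in(0,1)$,
  \begin{equation*}
    P\bigl\{\min\{\Tlr(X),\Tbin(X)\}\le\alpha\bigr\}
    \ \le\ P\{\Tstar(X)\le\alpha\}\ \le\ \alpha.
  \end{equation*}
\end{theorem}

\begin{proof}
  Proposition~\ref{prop:V} gives the first inequality. For the second, put
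  $b:=1/\alpha$. Let $\sigma(x)$ be the smallest $t\in[0,1]$ with $V_x(t)\ge b$,
  or $1$ if there is none. By Proposition~\ref{prop:V}, $\sigma$ is
  nonincreasing in $x$. It is Borel because $V_x(t)$ is Borel in $x$ and
  continuous in $t$. Define
  \begin{equation}
    \label{eq:lambda}
    \begin{split}
      g_i(x,t)&:=R_i(x,t)+\bigl(b-E_x(t)\bigr)_+L_i(x),\\
      \lambda_i(x)&:=\min\bigl\{g_i(x,\sigma(x)),\,R_i(x,1)\bigr\}.
    \end{split}
  \end{equation}
  If $x_{\max}\le1$, then $E_x(t)\le1<b$ and $g_i(x,t)=\infty$. In all cases
  $0\le\lambda_i(x)\le R_i(x,1)$, so by Lemma~\ref{lem:comparison} we need only
  verify~\eqref{eq:cert} for $T=\Tstar$, and~\eqref{eq:comp}.

  \medskip\noindent\emph{Proof of~\eqref{eq:cert}.}
  Write $\sigma=\sigma(x)$. If $\Tstar(x)>\alpha$, then $\sigma=1$ and
  $\lambda_i(x)=R_i(x,1)$ for all $i$. By~\eqref{eq:sums}, the left side
  of~\eqref{eq:cert} is $E_x(1)\ge0$.

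  If $\Tstar(x)\le\alpha$, then $x_{\max}>1$ and $V_x(\sigma)\ge b$.
  By~\eqref{eq:V}, this gives
  $(b-E_x(\sigma))_+L_i(x)\le R_i(x,1)-R_i(x,\sigma)$, so
  $\lambda_i(x)=g_i(x,\sigma)$ for all $i$. By~\eqref{eq:sums}, the left side
  of~\eqref{eq:cert} is $E_x(\sigma)+(b-E_x(\sigma))_+\ge b$.

  \medskip\noindent\emph{Proof of~\eqref{eq:comp}.}
  Fix $i$ and let $y:=x^{(i\leftarrow1)}$. We use two facts.

  First, \emph{$g_i(x,t)$ is nonincreasing in $x_i$}. Indeed, $R_i(x,t)$ does
  not involve $x_i$, and the other term of $g_i$ is a product of two
  nonnegative nonincreasing functions of $x_i$.

  Second, \emph{$g_i(y,t)$ is nondecreasing in $t$}. We may assume
  $y_{\max}>1$, since otherwise $g_i(y,\cdot)\equiv\infty$. As $y_i=1$, we have
  $E_{y_{-i}}=E_y$. The function $\log E_y$ is concave on $(a(y),1)$, so
  $E_y'(t)E_y(s)\le E_y(t)E_y'(s)$ for $a(y)<s<0<t<1$. Integrating over
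  $s\in(a(y),0)$ gives
  \begin{equation}
    \label{eq:logconcave}
    E_y'(t)\,L_i(y)\le E_y(t).
  \end{equation}
  Thus $R_i(y,t)+(b-E_y(t))L_i(y)$ has nonnegative derivative in $t$. The
  function $g_i(y,t)$ is the maximum of this function and $R_i(y,t)$, so it too
  is nondecreasing.

  If $x_i\ge1$, then $x\ge y$ and $\sigma(x)\le\sigma(y)$, and the two facts
  give
  \begin{equation*}
    g_i(x,\sigma(x))\ \le\ g_i(y,\sigma(x))\ \le\ g_i(y,\sigma(y)).
  \end{equation*}
  If $x_i\le1$, both inequalities are reversed. Taking the minimum with
  $R_i(x,1)=R_i(y,1)$ and multiplying by $x_i-1$ proves~\eqref{eq:comp}.
\end{proof}

\section{Discussion and Conclusion}
\label{sec:discussion}

\paragraph{Where the proof is shorter.}
The argument in~\cite{ZD} has five parts: an induction on $n$ for
integrability, a certificate for $\Tlr$, a certificate for $\Tbin$, a general
theorem on switching between certificates, and a comparison of the two
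certificates through secant bounds and exponential integrals. In the
certificate for $\Tbin$, different coordinates may use different formulas at
the same sample. Proving nonnegativity then requires differentiating a
piecewise linear function of the level and controlling sums over order
statistics.

In~\eqref{eq:lambda}, all coordinates use the same formula at a given sample,
so~\eqref{eq:sums} evaluates the sum and no estimate is needed. There is only
one certificate, so nothing has to be switched. A polynomial bound replaces the
induction, and the comparison of certificates reduces
to~\eqref{eq:logconcave}.

\paragraph{A smaller $p$-value.}
The inequality $\Tstar\le\min\{\Tlr,\Tbin\}$ can be strict. At $x=(0,4,10)$ we
have $L_3(x)=71/729$ and $R_3(x,t)=t+t^2-t^3$, so
\begin{equation*}
  V_x(1/3)=\frac{2432}{213}\ >\ \frac{800}{71}=V_x(0)=\frac1{\Tbin(x)}.
\end{equation*}
Also, $E_x(t)=\frac12(6-6t)(1+3t)(\frac13+3t)\le\frac12(22/9)^3<8$ on $[0,1]$
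by the arithmetic--geometric mean inequality, so $1/\Tlr(x)<8<V_x(1/3)$. The
gain in this example is small. The asymptotic power results
of~\cite[Section~6]{ZD} are separate from validity, and we do not reprove them.
Their lower bounds on power pass to $\Tstar$, since it rejects whenever $\Tlr$
or $\Tbin$ does.

\end{document}
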